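\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ii}{\mathsf{inj}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\lrcorner$\medskip}

\title{The Tur\'an-good threshold is linear in the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph of maximum degree $\Delta\geq 1$. We prove that for $r>12\Delta$ and large $n$, the Tur\'an graph $T_r(n)$ has more copies of $H$ than any other $K_{r+1}$-free graph on $n$ vertices. For $r\geq 24\Delta$ this holds for every $n\geq \vv(H)$, so $H$ may even be spanning. Earlier general bounds on $r$ grew with the number of vertices or edges of $H$. The linear dependence on $\Delta$ is optimal: the constant $12$ cannot be replaced by any number smaller than $1/\ln 2$.
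\end{abstract}

\section{Introduction}

Write $\mathcal N(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and call $G$ \emph{$F$-free} if $\mathcal N(F,G)=0$. The generalized Tur\'an number $\ex(n,H,F)$, first studied systematically by Alon and Shikhelman~\cite{AS}, is the largest value of $\mathcal N(H,G)$ over $F$-free graphs $G$ on $n$ vertices. We denote the number of vertices, the number of edges and the maximum degree of $H$ by $\vv(H)$, $\e(H)$ and $\Delta(H)$.

When $F=K_{r+1}$, the obvious candidate for the maximum is the \emph{Tur\'an graph} $T_r(n)$, the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible. It is optimal for $H=K_2$ by Tur\'an's theorem~\cite{Tur}, and for all cliques $H$ by a theorem of Zykov~\cite{Zyk}. Following Gerbner and Palmer~\cite{GP}, call $H$ \emph{$K_{r+1}$-Tur\'an-good} if $\ex(n,H,K_{r+1})=\mathcal N(H,T_r(n))$ for all large $n$, and \emph{strictly} so if no other graph attains the maximum for large $n$. Call $H$ \emph{$K_{r+1}$-Tur\'an-stable} if every $n$-vertex $K_{r+1}$-free graph with $\ex(n,H,K_{r+1})-o(n^{\vv(H)})$ copies of $H$ can be turned into $T_r(n)$ by changing $o(n^2)$ adjacencies.

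Gerbner and Palmer conjectured that each graph is $K_{r+1}$-Tur\'an-good once $r$ is large enough. The following theorem settled their conjecture.

\begin{theorem}[Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW}]
Every graph $H$ is $K_{r+1}$-Tur\'an-good for all $r\geq 300\vv(H)^9$.
\end{theorem}

Gerbner and Hama Karim~\cite{GH} proved stability in the same range, and three recent papers lower the bound on $r$. Wang, Kang and Zhao~\cite{WKZ} proved strict Tur\'an-goodness and stability for $r\geq168\e(H)$. Yang~\cite{Yang} proved Tur\'an-goodness and stability for $r\geq 4\vv(H)^3+11\vv(H)^2$. Using the cluster expansion, Zhao, Kang and Wang~\cite{ZKW} proved strict Tur\'an-goodness for $r\geq C\vv(H)$, where $C$ is an unspecified absolute constant.

All of these bounds grow with the size of $H$. We show that the maximum degree is enough.

\begin{theorem}\label{thm:good}
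Let $H$ be a graph with at least one edge and let $r>12\Delta(H)$. Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

Since $\Delta(H)\leq\min\{\e(H),\vv(H)-1\}$, each of the conditions $r>12\e(H)$ and $r\geq12\vv(H)$ suffices. For graphs of bounded degree the bound on $r$ is a constant. Our second result shows that, in terms of $\Delta(H)$, only the factor $12$ can be improved, and that it cannot be brought below $1/\ln2>1.44$.

\begin{theorem}\label{thm:lower}
Let $1<c<1/\ln 2$, let $\Delta$ be sufficiently large in terms of $c$, and let $r=\lceil c\Delta\rceil$. Then some $\Delta$-regular bipartite graph is not $K_{r+1}$-Tur\'an-good.
\end{theorem}

\subsection{Preliminary definitions}

Let $\ii(H,G)$ be the number of injective maps $V(H)\to V(G)$ that send edges to edges. It equals $|\mathrm{Aut}(H)|\cdot\mathcal N(H,G)$, so the two counts have the same maximizers. We derive the exact part of Theorem~\ref{thm:good} from the next statement, which is explicit about $n$.

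\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least one edge, and let $r$ and $n\geq\vv(H)$ be positive integers such that
\[
r\geq 24\Delta(H)\qquad\text{or}\qquad \frac{12\Delta(H)}{r}+\frac{3\vv(H)}{n}\leq 1 .
\]
Then every $n$-vertex $K_{r+1}$-free graph $G$ satisfies
\[
\ii(H,G)\leq\ii(H,T_r(n)),
\]
with equality only if $G$ is isomorphic to $T_r(n)$.
\end{theorem}

The inequality was previously known to hold for all $n$ when $r\geq300\vv(H)^9$~\cite{MNNRW}, and then when $r\geq40\vv(H)^3$~\cite{Yang}. As the problem is trivial for $n\leq r$, those results concern graphs $H$ with $O(n^{1/3})$ vertices. Theorem~\ref{thm:main} also covers spanning subgraphs. For instance, if $r\geq48$ and $3\leq\ell\leq n$, then $T_r(n)$ is the unique $n$-vertex $K_{r+1}$-free graph with the most cycles of length $\ell$. (Morrison, Roberts and Scott~\cite{MRS} proved that $T_r(n)$ maximizes the total number of cycles for fixed $r$ and large $n$.)

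We will work in the complement $\overline G$ of $G$. Fix a set $V$ of $n\geq\vv(H)$ vertices, and let $H^+$ be $H$ together with $n-\vv(H)$ new isolated vertices. Given a bijection $\sigma:V\to V(H^+)$, a pair $xy$ of vertices of $V$ is \emph{occupied} if $\sigma(x)\sigma(y)\in E(H)$. We call $\sigma$ a \emph{packing} of a graph $J$ on $V$ if no edge of $J$ is occupied, and we write $Z(J)$ for the number of packings of $J$. Then
\begin{equation}\label{e:Z}
Z(\overline G)=(n-\vv(H))!\cdot\ii(H,G),
\end{equation}
and deleting edges from $J$ never decreases $Z(J)$. Random packings are always uniformly distributed, and $p_J(g)$ is the probability that the pair $g$ is occupied in a random packing of $J$. We write $(a)_i=a(a-1)\cdots(a-i+1)$.

\subsection{Proof Outline}

As in~\cite{MNNRW}, we first make $G$ complete $r$-partite and then balance its parts. The estimates in~\cite{MNNRW} rely on most maps from $H$ to $T_r(n)$ being homomorphisms. In our range the proportion of such maps can be exponentially small in $\vv(H)$, so we only estimate ratios of packing counts.

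Let $k=\lfloor (n-1)/r\rfloor$. We replace $\overline G$ by a maximal subgraph of maximum degree at most $4k$. This takes the place of the minimum degree estimates for extremal graphs in~\cite{MNNRW,WKZ,ZKW}. With degrees this small, trading two edges for one edge that touches both always increases the number of packings. We prove this by switching, using the transpositions from the packing theorem of Sauer and Spencer~\cite{SS}. On the vertices of degree less than $4k$ the subgraph agrees with $\overline G$. There, Erd\H{o}s's degree majorization~\cite{Erd}, as analysed by F\"uredi~\cite{Fur}, gives a sequence of such trades ending in $r$ disjoint cliques. Each vertex of degree $4k$ has enough edges to trade for a place in the smallest clique.

The most delicate step is to balance the cliques, since moving one vertex may gain very little. We split the packings according to the Kempe component of the moved vertex. Components consisting of one edge give the main term, and the others are controlled by an induction that bounds the gain from both sides. A related use of two-coloured components appears in Fadnavis's work~\cite{Fad} on random colourings of claw-free graphs.

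Section~\ref{sec:lemmas} contains the counting lemmas. We prove Theorems~\ref{thm:main} and~\ref{thm:good} in Section~\ref{sec:proof}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Switching Lemmas}\label{sec:lemmas}

This section establishes Lemmas~\ref{l:exchange} and~\ref{l:rebalance}, which describe three operations that increase $Z$. Throughout, $H$ has maximum degree $\Delta\geq1$, $k$ is a positive integer, and
\[
D=4k,\qquad M=\min\{\Delta D,\vv(H)\},\qquad L_0=2\Delta D+2M-2,\qquad \gamma=\frac{\e(H)}{64\Delta n^2}.
\]
We assume that $n\geq \vv(H)$ and
\begin{equation}\label{e:n}
n\geq 3(\Delta D+M)+1 .
\end{equation}

First we show that no value of a random packing is very likely, even after some other values have been fixed.

\begin{lemma}\label{l:spread}
Let $J$ be a graph on $V$, let $P\subseteq V$ and let $z\in V\setminus P$. Suppose that every vertex outside $N_J(z)\cup\{z\}$ has at most $D$ neighbours in $V\setminus P$, and that
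\[
L=n-|P|-\Delta D-\min\{\Delta\deg_J(z),\vv(H)\}>0 .
\]
Let $\sigma$ be a random packing of $J$, conditioned on any attainable value of $\sigma|_P$. Then for each $w\in V(H^+)$ the probability that $\sigma(z)=w$ is at most $1/L$. In particular, for each $x\in P$ the pair $xz$ is occupied with probability at most $\Delta/L$.
\end{lemma}

\begin{proof}
Take a packing $\sigma$ with the prescribed restriction to $P$ and with $\sigma(z)=w$. Call $y\in V\setminus P$ \emph{blocked} if
\begin{itemize}
\item[(i)] $\sigma(y)\sigma(z')\in E(H)$ for some $z'\in N_J(z)$, or
\item[(ii)] $w\sigma(y')\in E(H)$ for some $y'\in N_J(y)$.
\end{itemize}
At most $\min\{\Delta\deg_J(z),\vv(H)\}$ vertices satisfy (i). At most $\Delta$ vertices $y'$ have $w\sigma(y')\in E(H)$, and they lie outside $N_J(z)\cup\{z\}$ because $\sigma$ is a packing. So at most $\Delta D$ vertices satisfy (ii), and at least $L$ vertices of $V\setminus P$ are not blocked.

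If $y$ is not blocked, then interchanging the values of $\sigma$ at $y$ and $z$ gives a packing $\sigma_y$ with the same restriction to $P$. (We allow $y=z$.) The pair $(\sigma,y)$ can be recovered from $\sigma_y$, since $y=\sigma_y^{-1}(w)$. The lemma follows.
\end{proof}

\begin{corollary}\label{c:spread}
If $\Delta(J)\leq D$, then $Z(J)>0$, and the conclusions of Lemma~\ref{l:spread} hold with $L_0$ in place of $L$ whenever $|P|\leq3$.
\end{corollary}

\begin{proof}
By \eqref{e:n} we have $L\geq n-3-\Delta D-M\geq L_0$. Now build $J$ from the edgeless graph by adding one edge at a time. Each new edge destroys at most a proportion $\Delta/L_0<1$ of the packings.
\end{proof}

Next we compare the probabilities that different pairs are occupied.

\begin{lemma}\label{l:compare}
Let $\Delta(J)\leq D$ and let $xy$ and $xy'$ be distinct non-edges of $J$. Then
\begin{equation}\label{e:compare}
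p_J(xy')\geq\left(1-\frac{(\Delta-1)\deg_J(y')+M}{L_0}\right)p_J(xy)\geq\frac12\,p_J(xy).
\end{equation}
Moreover, $p_J(g)\geq \e(H)/(4n^2)$ for every non-edge $g$ of $J$.
\end{lemma}

\begin{proof}
Condition a random packing $\sigma$ on $\sigma(x)=u$ and $\sigma(y)=v$, where $uv\in E(H)$. Interchanging the values at $y$ and $y'$ gives a bijection in which $xy'$ is occupied. This bijection is a packing unless
\begin{itemize}
\item[(a)] $\sigma(z)\in N_H(v)$ for some $z\in N_J(y')\setminus\{y\}$, or
\item[(b)] $y'z$ is occupied under $\sigma$ for some $z\in N_J(y)\setminus\{y'\}$.
\end{itemize}
In both cases $z\neq x$, and so $\sigma(z)\neq u$. By Corollary~\ref{c:spread}, event (a) has probability at most $(\Delta-1)\deg_J(y')/L_0$. Conditioning also on $\sigma(y')$ shows that (b) has probability at most $\Delta D/L_0$. As (b) forces $\sigma(y')\in V(H)$, its probability is also at most $\vv(H)/L_0$, and hence at most $M/L_0$. The interchange is injective, so summing over $(u,v)$ gives the first inequality in \eqref{e:compare}. The second holds since $2((\Delta-1)D+M)\leq L_0$.

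Every packing has exactly $\e(H)$ occupied pairs, so some non-edge $x_0y_0$ satisfies $p_J(x_0y_0)\geq2\e(H)/n^2$. Let $g=x_1y_1$. Since $n>2D+2$, some vertex $z\notin\{x_0,x_1\}$ is adjacent to neither $x_0$ nor $x_1$. Consecutive non-edges in the sequence $x_0y_0,\,x_0z,\,zx_1,\,x_1y_1$ are equal or share one vertex. Thus \eqref{e:compare} gives $p_J(g)\geq p_J(x_0y_0)/8$.
\end{proof}

A \emph{deletion} removes one edge from a graph. An \emph{exchange} adds a non-edge $g$ and removes two distinct edges, each of which shares a vertex with $g$. Both operations reduce the number of edges by one.

\begin{lemma}\label{l:exchange}
If $\Delta(J)\leq D$ and $J'$ is obtained from $J$ by a deletion or an exchange, then $Z(J)\leq(1-\gamma)Z(J')$.
\end{lemma}

\begin{proof}
If $J'=J-f$, then $Z(J)=(1-p_{J'}(f))Z(J')$, and Lemma~\ref{l:compare} applies.

For an exchange, write $J=J^*+f_1+f_2$ and $J'=J^*+g$, and let $p=p_{J^*}$. Let $q$ be the probability that at least one of $f_1,f_2$ is occupied in a random packing of $J^*$. By Corollary~\ref{c:spread}, given that one of these two pairs is occupied, the other is occupied with probability at most $\Delta/L_0$. Hence
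\[
q\geq\left(1-\frac{\Delta}{2L_0}\right)\bigl(p(f_1)+p(f_2)\bigr).
\]
The ends of $f_1$ and $f_2$ have degree at most $D-1$ in $J^*$, so \eqref{e:compare} gives
\[
q\geq\left(2-\frac{\Delta+2(\Delta-1)(D-1)+2M}{L_0}\right)p(g)
=\left(1+\frac{2D+\Delta-4}{L_0}\right)p(g).
\]
Now $2D+\Delta-4\geq D$ and $L_0\leq4\Delta D$. Therefore $q-p(g)\geq p(g)/(4\Delta)\geq\gamma$ by Lemma~\ref{l:compare}, and
\[
Z(J')-Z(J)=(q-p(g))Z(J^*)\geq\gamma Z(J'). \qedhere
\]
\end{proof}

The third operation balances a disjoint union of cliques. Here and in Section~\ref{sec:proof}, cliques may be empty.

\begin{lemma}\label{l:rebalance}
Let $J$ be a disjoint union of cliques, each with at most $D+1$ vertices. Suppose that two of the cliques have $a_0+1$ and $b_0$ vertices, where $b_0<a_0$ and $b_0\leq k$. Let $J'$ be obtained by moving a vertex from the first of these cliques to the second. Then
\[
Z(J)\leq\bigl(1-\gamma(a_0-b_0)\bigr)Z(J').
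\]
\end{lemma}

\begin{proof}
Let $Q$ be the union of the two cliques, so $|Q|\leq5k+1$. For the induction we need to count packings in which part of $Q$ has already been filled. Let $U\subseteq V(H)$, and let $p,q\geq0$ be integers with $|U|+p+q=|Q|$. Choose $C\subseteq Q$ and a bijection $\tau:C\to U$. Replace $J[Q]$ by the graph consisting of two disjoint cliques of sizes $p$ and $q$ on $Q\setminus C$, together with all edges between $C$ and $Q\setminus C$. Let $W_U(p,q)$ be the number of packings of the resulting graph that extend $\tau$. This number does not depend on the choices made, and $W_U(p,q)=W_U(q,p)$. We set $W_U(p,q)=0$ if $p$ or $q$ is negative. Note that
\[
Z(J)=W_\emptyset(a_0+1,b_0)\qquad\text{and}\qquad Z(J')=W_\emptyset(a_0,b_0+1).
\]

Call a triple $(U,a,b)$ \emph{admissible} if $U\subseteq V(H)$, $0\leq b\leq a\leq4k$, $b\leq k$ and $|U|+a+b+1=|Q|$. We prove by induction on $a+b$ that every admissible triple satisfies
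\begin{equation}\label{e:ind}
0\leq W_U(a,b+1)-W_U(a+1,b)\leq\frac{a-b}{3k}\,W_U(a,b+1).
\end{equation}
The induction step will give a stronger lower bound, from which the lemma follows.

If $a=b$, and in particular if $a+b=0$, then \eqref{e:ind} holds by symmetry. So let $t=a-b\geq1$, and denote the difference in \eqref{e:ind} by $\Gamma$. Fix a partition $Q=C\cup A\cup B\cup\{x\}$ with $|A|=a$ and $|B|=b$, and a bijection $\tau:C\to U$. Let $\Omega_1$ be the set of packings counted by $W_U(a+1,b)$, with cliques $A\cup\{x\}$ and $B$. Let $\Omega_2$ be the set counted by $W_U(a,b+1)$, with cliques $A$ and $B\cup\{x\}$. In either case the occupied pairs inside $Q\setminus C$ form a bipartite graph whose sides are the two cliques. We call its component containing $x$ the \emph{chain}, and let $Y$ be the number of vertices of $A$ in the chain. Put
\[
\alpha=\frac a{8k}\leq\frac12,\qquad \beta=\frac b{8k}\leq\frac18 .
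\]
Our first claim says that the chain is usually small.

\begin{claim}\label{cl:chain}
The following statements hold.
\begin{itemize}
\item[\textup{(a)}] Let $y\in A\cup B$ and $\Omega\in\{\Omega_1,\Omega_2\}$. At least $3/8$ of the packings in $\Omega$ in which $xy$ is occupied have chain $\{x,y\}$.
\item[\textup{(b)}] $\sum_{\sigma\in\Omega_2}Y(\sigma)\leq\frac{16}{15}\alpha|\Omega_2|$.
\item[\textup{(c)}] $\sum_{\sigma\in\Omega_1}Y(\sigma)\leq\frac{128}{45}\alpha R$, where $R$ is the number of packings in $\Omega_1$ whose chain has exactly two vertices.
\end{itemize}
\end{claim}

\begin{claimproof}
Statements about an empty set of packings are trivial. So let $\sigma$ be a random member of a non-empty $\Omega\in\{\Omega_1,\Omega_2\}$. Condition on $\sigma|_P$, where $C\subseteq P\subsetneq Q$ and $\sigma(P)\subseteq V(H)$, and let $z\in Q\setminus P$. In the graph being packed, $z$ is adjacent to all of $C$ and has degree at most $5k$, and every vertex outside $C$ has at most $D$ neighbours outside $C$. Also
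\[
|P|\leq\min\{5k\Delta,\vv(H)\}\leq 5M/4 .
\]
Thus Lemma~\ref{l:spread} applies with $L\geq n-\Delta D-5M/2\geq8k\Delta$. Any given pair from $P$ to $z$ is therefore occupied with conditional probability at most $1/(8k)$. We use this with $P$ consisting of $C$ and the vertices of a path of occupied pairs starting at $x$. The requirement $\sigma(P)\subseteq V(H)$ can then fail only if $\sigma(x)\notin V(H)$, in which case no pair containing $x$ is occupied.

For (a), suppose that $xy$ is occupied. If the chain is not $\{x,y\}$, then some other $z\in A\cup B$ forms an occupied pair with whichever of $x,y$ is not in its clique. This has conditional probability at most $\alpha+\beta\leq5/8$.

For (b) and (c), bound $Y$ by the number of paths in the chain from $x$ to $A$. In $\Omega_2$ such a path visits $A,B,A,\dots,A$ after $x$. Exposing its values in order gives
\[
\Ex Y\leq\alpha\sum_{\ell\geq0}(\alpha\beta)^\ell\leq\frac{16}{15}\alpha .
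\]
In $\Omega_1$ it visits $B,A,\dots,B,A$ after $x$. In the same way $\Ex Y\leq\frac{16}{15}\alpha\mu$, where $\mu$ is the expected number of $y\in B$ with $xy$ occupied. Summing (a) over $y\in B$ gives $R\geq\frac38\mu|\Omega_1|$, and (c) follows.
\end{claimproof}

Now we split $\Gamma$ according to the image of the chain. Let $\mathcal K$ be the set of pairs $(K,u)$ such that $u\in K\subseteq V(H)\setminus U$, the graph $H[K]$ is connected and bipartite with at least two vertices, and $H$ has no edge between $K$ and $U$. The pair has \emph{type} $(i,j)$ if the colour class of $H[K]$ containing $u$ has $i+1$ vertices and the other class has $j$ vertices. For any $i,j\geq0$ with $i+j+1=|K|$, define
\[
S_K(i,j)=(a)_i\,(b)_j\,W_{U\cup K}(a-i,b-j).
\]

If $(K,u)$ has type $(i,j)$, then exactly $S_K(i,j)$ packings in $\Omega_1$ map the chain onto $K$ and $x$ to $u$. Indeed, there are $(a)_i(b)_j$ ways to choose the preimages of the vertices of $K\setminus\{u\}$. Once they are chosen, the remaining conditions are precisely those defining $W_{U\cup K}(a-i,b-j)$, with $C$ enlarged by the preimage of $K$. In $\Omega_2$ the two colour classes change sides, and the corresponding count is $S_K(j,i)$. The packings with chain $\{x\}$ are the same in $\Omega_1$ and $\Omega_2$. Therefore
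\begin{equation}\label{e:Gamma}
\Gamma=\sum_{(K,u)\in\mathcal K}\bigl(S_K(j,i)-S_K(i,j)\bigr),
\end{equation}
where $(i,j)$ is the type of $(K,u)$. With the same convention,
\begin{equation}\label{e:Y}
\sum_{(K,u)\in\mathcal K} i\,S_K(i,j)=\sum_{\sigma\in\Omega_1}Y(\sigma),\qquad
\sum_{(K,u)\in\mathcal K} j\,S_K(j,i)=\sum_{\sigma\in\Omega_2}Y(\sigma).
\end{equation}
The induction hypothesis controls each term of \eqref{e:Gamma}.

\begin{claim}\label{cl:flip}
Let $K$ occur in a pair of $\mathcal K$, and let $i\geq j\geq0$ be any integers with $i+j+1=|K|$. Then
\[
0\leq S_K(i,j)-S_K(j,i)\leq\frac{7it}{3a}\,S_K(i,j).
\]
\end{claim}

\begin{claimproof}
If $i>b$, then $S_K(j,i)=0$ and $it\geq(b+1)t\geq a$, so the claim holds. Assume that $i\leq b$. We compare the two factors of $S_K$ separately. First,
\begin{equation}\label{e:factor1}
1\geq\frac{(a)_j(b)_i}{(a)_i(b)_j}=\prod_{\ell=j}^{i-1}\frac{b-\ell}{a-\ell}\geq\frac{(b)_i}{(a)_i}\geq1-\frac{it}a .
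\end{equation}
The last step is a union bound, as $(b)_i/(a)_i$ is the probability that a random $i$-subset of an $a$-set misses $t$ given elements.

Second, let $s=i-j$ and $m=\min\{s,t\}$, and put
\[
w_\ell=W_{U\cup K}(a-j-\ell,\;b-i+\ell)\qquad(0\leq\ell\leq m).
\]
Then $w_0=W_{U\cup K}(a-j,b-i)$ and $w_m=W_{U\cup K}(a-i,b-j)$, where for $m=t$ we use symmetry. For $1\leq\ell\leq m$ the triple $(U\cup K,\,a-j-\ell,\,b-i+\ell-1)$ is admissible, and the induction hypothesis gives
\[
0\leq w_\ell-w_{\ell-1}\leq\frac{s+t-2\ell+1}{3k}\,w_\ell .
\]
In particular $w_\ell\leq w_m$ for all $\ell$. The numerators sum to $m(s+t-m)=st$, so
\begin{equation}\label{e:factor2}
0\leq w_m-w_0\leq\frac{st}{3k}\,w_m\leq\frac{4it}{3a}\,w_m .
\end{equation}
Combining \eqref{e:factor1} and \eqref{e:factor2} proves the claim.
\end{claimproof}

We can now prove the upper bound in \eqref{e:ind}. By Claim~\ref{cl:flip}, the terms of \eqref{e:Gamma} with $i\geq j$ are not positive. To the other terms we apply the claim with $i$ and $j$ interchanged. Using \eqref{e:Y} and Claim~\ref{cl:chain}(b), we get
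\[
\Gamma\leq\frac{7t}{3a}\cdot\frac{16}{15}\alpha|\Omega_2|=\frac{14t}{45k}|\Omega_2|\leq\frac t{3k}\,W_U(a,b+1).
\]

For the lower bound, let
\[
R'=\sum_{(K,u)\in\mathcal K,\ |K|=2}W_{U\cup K}(a-1,b).
\]
If $|K|=2$, then $W_{U\cup K}(a,b-1)\leq W_{U\cup K}(a-1,b)$. This is trivial for $b=0$, and otherwise it is the induction hypothesis for $(U\cup K,a-1,b-1)$. Pairs with $|K|=2$ have type $(0,1)$. Hence $R\leq bR'$, and these pairs contribute $aR'-R\geq tR'$ to \eqref{e:Gamma}. By Claim~\ref{cl:flip}, every other term is at least $-\frac{7it}{3a}S_K(i,j)$. Now \eqref{e:Y} and Claim~\ref{cl:chain}(c) give
\begin{equation}\label{e:gain}
\Gamma\geq tR'-\frac{7t}{3a}\cdot\frac{128}{45}\alpha\, bR'
=\left(1-\frac{112\,b}{135\,k}\right)tR'\geq\frac{tR'}6\geq0 .
\end{equation}
This completes the induction.

Finally, consider the triple $(\emptyset,a_0,b_0)$ and fix $y\in A$. Then $R'$ is the number of packings of $J'$ with chain $\{x,y\}$. Claim~\ref{cl:chain}(a) and Lemma~\ref{l:compare} give
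\[
R'\geq\frac38\,p_{J'}(xy)Z(J')\geq\frac{3\e(H)}{32n^2}Z(J')\geq6\gamma Z(J').
\]
By \eqref{e:gain}, we conclude that $Z(J')-Z(J)\geq\gamma(a_0-b_0)Z(J')$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:good}}\label{sec:proof}

It remains to find a sequence of the three operations that leads from a subgraph of $\overline G$ to $\overline{T_r(n)}$ and keeps the maximum degree at most $D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\leq r$, then $T_r(n)=K_n$. Every edge of $K_n$ lies in a copy of $H$, so the theorem holds. Assume that $n>r$, let $k=\lfloor(n-1)/r\rfloor\geq1$, and use the notation of Section~\ref{sec:lemmas} with $V=V(G)$. If $r\geq24\Delta$, then $n>rk\geq6\Delta D$. Under the other hypothesis, $n\geq12\Delta n/r+3\vv(H)>3\Delta D+3\vv(H)$. So \eqref{e:n} holds in both cases.

\medskip\noindent\emph{Step 1: bounding the degrees.}
Let $J_0$ be an edge-maximal spanning subgraph of $\overline G$ with $\Delta(J_0)\leq D$, and let $X$ be the set of vertices of degree exactly $D$ in $J_0$. Then $Z(\overline G)\leq Z(J_0)$. By maximality, every edge of $\overline G$ that is not in $J_0$ meets $X$. We now modify $J_0$.

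\medskip\noindent\emph{Step 2: forming cliques outside $X$.}
Start with $S=V\setminus X$. Throughout this step the current graph agrees with $\overline G$ on $S$. While $S\neq\emptyset$, choose a vertex $x$ of minimum degree in $\overline G[S]$, and let $A$ consist of $x$ and its neighbours in $\overline G[S]$. Every $y\in A$ has at least $|A|-1$ neighbours in $S$, so it has at least as many neighbours in $S\setminus A$ as non-neighbours in $A\setminus\{y\}$. For each non-edge $yy'$ inside $A$ we can therefore perform an exchange that adds $yy'$ and removes one edge from each of $y$ and $y'$ to $S\setminus A$. After these exchanges, delete the remaining edges between $A$ and $S\setminus A$, and replace $S$ by $S\setminus A$.

None of these operations increases a degree or changes an edge meeting $X$. The chosen vertices $x$ form a clique in $G$, so there are at most $r$ rounds. At the end, the current graph induces a disjoint union of $r$ cliques on $V\setminus X$.

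\medskip\noindent\emph{Step 3: inserting the vertices of $X$.}
By the usual Euler tour argument, we can orient the edges meeting $X$ so that in-degree and out-degree differ by at most one at every vertex. Call these oriented edges \emph{arcs}. Each vertex of $X$ is the tail of exactly $2k$ arcs, and each vertex of $V$ is the head of at most $2k$ arcs. Delete the arcs whose tail is not in $X$.

We insert the vertices of $X$ into the cliques one at a time, maintaining the following property. The $r$ cliques partition the set of vertices that are not waiting to be inserted, and the only other edges are the $2k$ arcs leaving each waiting vertex.

Let $x$ be a waiting vertex and let $A$ be a smallest clique, so that $|A|\leq\lfloor(n-1)/r\rfloor=k$. Suppose there are $\ell$ edges between $x$ and $A$. All of them are arcs leaving $x$, and we keep them as edges of the new clique $A\cup\{x\}$. There are $2k-\ell\geq2(|A|-\ell)$ other arcs leaving $x$. Add each of the $|A|-\ell$ missing edges from $x$ to $A$ by an exchange that removes two of these arcs, and then delete those that are left.

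Only the degrees of vertices in $A$ can increase. Such a vertex has at most $k$ neighbours in $A\cup\{x\}$, and its other edges are among the at most $2k$ arcs entering it. So the maximum degree stays at most $D$. Inserting $x$ reduces the number of edges by $2k-|A|\geq k$. Once all of $X$ is inserted we have a graph $J_1$ that is a disjoint union of $r$ cliques, each with at most $D+1$ vertices.

\medskip\noindent\emph{Step 4: balancing.}
While a largest clique has $a+1$ vertices and a smallest has $b<a$ vertices, move a vertex from the former to the latter. Here $rb\leq n-1$, so $b\leq k$, and the largest clique size never increases. Thus Lemma~\ref{l:rebalance} applies. The move reduces the number of edges by $a-b$, and the process ends with a copy of $\overline{T_r(n)}$.

\medskip
By Lemmas~\ref{l:exchange} and~\ref{l:rebalance}, each operation in Steps 2--4 reduces the number of edges by some $t\geq1$ and multiplies $Z$ by at least $\exp(\gamma t)$. Writing $s=\e(J_0)-\e(\overline{T_r(n)})$ and using \eqref{e:Z}, we obtain
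\begin{equation}\label{e:final}
\ii(H,G)\leq\exp(-\gamma s)\cdot\ii(H,T_r(n))\qquad\text{and}\qquad s\geq k|X|\geq0 .
\end{equation}
This proves the inequality. By Corollary~\ref{c:spread} we have $\ii(H,T_r(n))>0$, so equality forces $s=0$. In that case $X=\emptyset$ and no operation was performed, so $\overline G=J_0\cong\overline{T_r(n)}$.
\end{proof}

The factor $\exp(-\gamma s)$ also gives stability.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Fix $H$ and $r>12\Delta(H)$. The second hypothesis of Theorem~\ref{thm:main} holds for all $n\geq3r\vv(H)$, so $H$ is strictly $K_{r+1}$-Tur\'an-good.

Now let $G$ be an $n$-vertex $K_{r+1}$-free graph with $\ii(H,G)\geq\ii(H,T_r(n))-o(n^{\vv(H)})$, and apply the procedure above. Since $H$ is $r$-colourable, $\ii(H,T_r(n))=\Theta(n^{\vv(H)})$. Hence \eqref{e:final} gives $\gamma s=o(1)$, that is, $s=o(n^2)$. As $k=\Theta(n)$, it also gives $|X|=o(n)$. Step 1 changes at most $n|X|$ adjacencies, and Steps 2 and 3 together change at most $3s$. So $\overline G$ and $J_1$ differ in $o(n^2)$ adjacencies. The sizes $n_1,\dots,n_r$ of the cliques of $J_1$ satisfy
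\[
\sum_{i=1}^r\Bigl(n_i-\frac nr\Bigr)^2=2\e(J_1)+n-\frac{n^2}r\leq2s+2\e(\overline{T_r(n)})+n-\frac{n^2}r\leq 2s+r .
\]
Thus $n_i=n/r+o(n)$ for each $i$, and a further $o(n^2)$ changes turn $J_1$ into $\overline{T_r(n)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We take $H$ to have large girth and compare $T_r(n)$ with a complete $r$-partite graph that has one large part. Let $\pi_q(H)$ be the probability that a uniformly random $q$-colouring of $V(H)$ is proper, so that $\ii(H,T_q(n))=(\pi_q(H)+o(1))n^{\vv(H)}$. We use the following result.

\begin{theorem}[Bandyopadhyay and Gamarnik~\cite{BG}]\label{thm:BG}
Let $q\geq\Delta+1$ and $\varepsilon>0$. Every $\Delta$-regular graph $H$ of sufficiently large girth satisfies
\[
\left|\frac{\ln\pi_q(H)}{\vv(H)}-\frac\Delta2\ln\Bigl(1-\frac1q\Bigr)\right|\leq\varepsilon .
\]
\end{theorem}

We also need a known case of Sidorenko's conjecture (see~\cite{CL}): for every bipartite graph $F$ and every $q\geq2$,
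\begin{equation}\label{e:sid}
\pi_q(F)\geq(1-1/q)^{\e(F)} .
\end{equation}
We recall the short proof. Suppose that $u$ and $v$ lie on opposite sides of a bipartite graph and both have colour $i$ in a proper colouring. For $j\neq i$, the $\{i,j\}$-coloured component of $v$ avoids $u$ by parity, and we may interchange the two colours on it. This is injective, so $u$ and $v$ agree in at most a proportion $1/q$ of the proper colourings. Adding the edges of $F$ one at a time gives \eqref{e:sid}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa=(1-\frac1r)^\Delta$ and $\kappa'=(1-\frac1{r-1})^\Delta$. Both tend to $\exp(-1/c)<1/2$ as $\Delta\to\infty$. So for large $\Delta$ we have $\kappa'<1/2$ and $4\kappa(1-\kappa')<1$.

There are $\Delta$-regular bipartite graphs of arbitrarily large girth, for example the bipartite double covers of the graphs of Erd\H{o}s and Sachs~\cite{ES}. Since $r\geq\Delta+1$, Theorem~\ref{thm:BG} lets us choose such a graph $H$, with sides $A$ and $B$ of size $N$, for which $\pi_r(H)^{1/N}$ is so close to $\kappa$ that
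\begin{equation}\label{e:girth}
\pi_r(H)<\bigl(4(1-\kappa')\bigr)^{-N}.
\end{equation}

Define $p\in(0,1)$ by $(1-p)(1-\kappa')=1/2$. Let $G$ be the complete $r$-partite graph on $n$ vertices with one part of size $\lfloor pn\rfloor$ and the other parts as equal as possible. We count the embeddings of $H$ in which the set $I$ of vertices sent to the first part lies in $A$. As $\e(H-I)=\Delta(N-|I|)$, inequality \eqref{e:sid} gives
\begin{align*}
\lim_{n\to\infty}\frac{\ii(H,G)}{n^{2N}}
&\geq\sum_{I\subseteq A}p^{|I|}(1-p)^{2N-|I|}\,\pi_{r-1}(H-I)\\
&\geq(1-p)^N\bigl(p+(1-p)\kappa'\bigr)^N=\bigl(4(1-\kappa')\bigr)^{-N}.
\end{align*}
By \eqref{e:girth}, we have $\ii(H,G)>\ii(H,T_r(n))$ for all large $n$.
\end{proof}

\section{Further Questions}

Let $\rho(\Delta)$ be the least integer such that every graph of maximum degree at most $\Delta$ is $K_{r+1}$-Tur\'an-good for all $r\geq\rho(\Delta)$. Theorems~\ref{thm:good} and~\ref{thm:lower} show that
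\[
\Bigl(\frac1{\ln2}-o(1)\Bigr)\Delta\leq\rho(\Delta)\leq12\Delta+1 .
\]

\begin{question}
Does $\rho(\Delta)/\Delta$ tend to $1/\ln2$?
\end{question}

Lidick\'y and Murphy~\cite{LM} conjectured that $r\geq\vv(H)+1$ always suffices. Theorem~\ref{thm:good} confirms this when $\Delta(H)\leq\vv(H)/12$, but it does not settle the conjecture for graphs of larger maximum degree.

We also do not know whether spanning graphs really need a larger $r$ than fixed ones. In our proof, the factor of two between the two cases of Theorem~\ref{thm:main} arises because a transposition moves two vertices of $H$ when $H$ is spanning, and usually only one when $n$ is large.

\begin{question}
Let $\varepsilon>0$, let $\Delta$ be large and let $r\geq(1+\varepsilon)\rho(\Delta)$. Is $\ex(n,H,K_{r+1})=\mathcal N(H,T_r(n))$ for every graph $H$ of maximum degree at most $\Delta$ and every $n$?
\end{question}

\end{document}
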